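\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\NP}{{\sf NP}}
\newcommand{\GG}{{\cal G}}
\newcommand{\SSS}{{\cal S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{oproblem}{Open Problem}
\newcommand{\step}[2]{\medskip\noindent{\bf #1.} {\em #2}\\}

\title{Clique-Width for Hereditary Graph Classes: Unavoidable Subgraphs and the Exact Speed Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Many hard graph problems become tractable on classes of bounded clique-width.
We determine exactly how few graphs a hereditary class can contain if its clique-width is unbounded.
Let~$\SSS$ be the class of forests whose components are paths or subdivided claws.
For every sufficiently large~$n$, each hereditary class of unbounded clique-width has at least as many $n$-vertex graphs as~$\SSS$, and at least twice as many if it is closed under complementation.
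This holds for labelled and for unlabelled graphs, and both bounds are attained.
The labelled threshold is $n!\,e^{\Theta(n^{3/4})}$; Allen, Lozin and Rao had shown that it is at least the Bell number.
The proof rests on a new structure theorem: up to controlled complementations, every graph of large clique-width contains a large half graph, or many disjoint copies of a long subdivided claw, of its line graph, or of a subdivided star with long legs.
This extends the tree-width theorem of Lozin and Razgon to dense graphs.
Finally, we show that the same threshold marks the onset of \NP-hardness for {\sc Independent Set}.
\end{abstract}

\section{Introduction}\label{s-intro}

A graph has small clique-width if it can be assembled from single vertices while distinguishing only a few kinds of vertices at any time.
Dynamic programming along such an assembly solves {\sc Independent Set}, {\sc Colouring}, {\sc Hamilton Cycle} and many other \NP-hard problems in polynomial time on every class of bounded clique-width~\cite{CMR00,EGW01,KR03,OS06}.
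Much effort has therefore gone into deciding which {\em hereditary} classes, that is, classes closed under taking induced subgraphs, have bounded clique-width; see the survey~\cite{DJP19}.

Most results of this kind treat one class, or one small family of classes, at a time.
Blanch\'e, Dabrowski, Johnson, Lozin, Paulusma and Zamaraev~\cite{BDJLPZ} asked for general properties that guarantee bounded clique-width.
They examined closure under complementation and classified the $(H,\overline H)$-free graph classes.
We consider a property that makes sense for every class, namely its size:

\smallskip
\noindent
{\it How few graphs can a hereditary class of unbounded clique-width contain, and which graphs must it contain?}

\smallskip
\noindent
We write~$|\GG_n|$ for the number of $n$-vertex graphs in a class~$\GG$.
This function of~$n$ is the {\em speed} of~$\GG$.
It has a {\em labelled} version, which counts graphs on the vertex set $\{1,\ldots,n\}$, and an {\em unlabelled} version, which counts isomorphism classes; see~\cite{BBW05} and~\cite{BBSS09}, respectively.
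Allen, Lozin and Rao~\cite{ALR09} proved that a hereditary class has bounded clique-width if its labelled speed does not exceed the Bell number, which is $n!/(\log n)^{(1+o(1))n}$.
They also proved that the clique-width is unbounded if the labelled speed grows faster than $n!\,c^n$ for every~$c$, and that both behaviours occur in between.
This leaves open where unbounded clique-width first appears.

The second half of our question is well understood for sparse graphs.
Let~$\SSS$ be the class of graphs all of whose components are paths or subdivided claws.\footnote{Section~\ref{s-prelim} contains the notation that is not defined here.}
Lozin and Razgon~\cite{LR22} showed that a class defined by finitely many forbidden induced subgraphs has bounded tree-width if and only if it excludes a complete graph, a complete bipartite graph, a graph in~$\SSS$ and the line graph of a graph in~$\SSS$.
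For dense graphs, the closest result is due to M\"ahlmann~\cite{Ma25}.
He proved that shrub-depth, a more restrictive parameter than clique-width, is bounded if and only if large ``flipped'' half graphs and large ``flipped'' unions of long paths are excluded.
Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently used related tools to show that hereditary $2$-well-quasi-ordered classes have bounded clique-width.

\medskip
\noindent
{\bf Our Contribution.}
We first identify induced subgraphs that every graph of large clique-width must contain.
To describe them, let~$mX$ be the disjoint union of~$m$ copies of a graph~$X$.
The~$m$ copies of a vertex of~$X$ form a {\em layer}.
A {\em flipped~$mX$} is obtained from~$mX$ by complementing the edges inside some layers and between some pairs of layers.
The {\em half graph}~$H_t$ has vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ and the edges~$a_ib_j$ with $i\leq j$.
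A {\em flipped~$H_t$} is defined in the same way, with the two sides as layers.
Both notions follow~\cite{Ma25}.

Let~$S_t$ be the subdivided claw with three legs of~$t$ vertices each, and let~$T_t$ be its line graph.
A {\em twisted star of order~$t$} consists of a flipped~$tP_t$ and one more vertex, the {\em centre}, whose neighbourhood is exactly the first layer.
If nothing is complemented, this is a subdivided star with~$t$ legs.
An {\em obstruction of order~$t$} is a flipped~$H_t$, or a flipped~$tX$ where~$X$ is $S_t$, $T_t$ or a twisted star of order~$t$.
In Section~\ref{s-structure} we prove the following theorem.

\begin{theorem}\label{t-structure}
For every $t\geq 2$, every graph of sufficiently large clique-width contains an obstruction of order~$t$ as an induced subgraph.
\end{theorem}

This is not a characterization, since half graphs and the graphs in~$\SSS$ have small clique-width.
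It is nevertheless precise enough to settle the question about speeds, which we do in Section~\ref{s-speed}.

\begin{theorem}\label{t-speed}
There is a constant~$n_0$ such that, for every hereditary class~$\GG$ of unbounded clique-width and every $n\geq n_0$, one of the following holds:
\begin{enumerate}[(i)]
\item $\GG$ contains every $n$-vertex graph in~$\SSS$;
\item $\GG$ contains the complement of every $n$-vertex graph in~$\SSS$;
\item $|\GG_n|\geq e^{n^{1/6}}|\SSS_n|$, for both the labelled and the unlabelled speed.
\end{enumerate}
\end{theorem}

A forest on at least five vertices is never the complement of a forest.
Hence Theorem~\ref{t-speed} gives the following criterion, for either version of the speed.
Note that it involves only a single value of~$n$.

\begin{corollary}\label{c-threshold}
A hereditary class~$\GG$ has bounded clique-width if $|\GG_n|<|\SSS_n|$ for some $n\geq n_0$.
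If~$\GG$ is closed under complementation, then $|\GG_n|<2|\SSS_n|$ for some $n\geq n_0$ suffices.
\end{corollary}

The unlabelled speed of~$\SSS$ is $e^{\Theta(n^{3/4})}$ and its labelled speed is $n!\,e^{\Theta(n^{3/4})}$ (Lemma~\ref{l-estimates}).
In Section~\ref{s-sharp} we show that Corollary~\ref{c-threshold} is best possible.

\begin{theorem}\label{t-sharp}
The following hold for both versions of the speed.
\begin{enumerate}[(i)]
\item For every $n\geq 5$ there is a hereditary class~$\GG$ of unbounded clique-width with $|\GG_n|=|\SSS_n|$, and one that is closed under complementation with $|\GG_n|=2|\SSS_n|$.
\item There is a hereditary class~$\GG$ of unbounded clique-width with $|\GG_n|=(1+o(1))|\SSS_n|$ on which {\sc Independent Set} is \NP-complete.
\end{enumerate}
\end{theorem}

\medskip
\noindent
{\bf Structural Consequences.}
Suppose that~$G$ has no~$K_{s,s}$ subgraph and that $t\geq\max\{2s,3\}$.
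A flipped~$H_t$ contains~$K_{s,s}$, and so does any other obstruction of order~$t$ in which something has been complemented.
Thus Theorem~\ref{t-structure} finds an induced~$tS_t$ or~$tT_t$ in~$G$ if its clique-width is large.
Bounded clique-width and bounded tree-width coincide for graphs with no~$K_{s,s}$ subgraph~\cite{GW00}, so this is the difficult direction of the Lozin--Razgon theorem.
Our proof uses their theorem only for graphs of bounded degree.

Theorem~\ref{t-structure} also replaces the paths in M\"ahlmann's theorem by graphs that branch, at the price of assuming large clique-width.
The branching is essential for Theorem~\ref{t-speed}, because there are only $e^{\Theta(\sqrt n)}$ unlabelled disjoint unions of paths on~$n$ vertices.

\medskip
\noindent
{\bf Algorithmic Consequences.}
By Corollary~\ref{c-threshold}, {\sc Independent Set}, {\sc Colouring} and {\sc Hamilton Cycle} are polynomial-time solvable on every hereditary class that has fewer graphs than~$\SSS$ for one large value of~$n$.
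This includes every class with at most~$n!$ labelled $n$-vertex graphs.
By Theorem~\ref{t-sharp}, {\sc Independent Set} can be \NP-complete once the speed exceeds that of~$\SSS$ by a factor $1+o(1)$.

\medskip
\noindent
{\bf Future Work.}
We have not estimated the bound on the clique-width in Theorem~\ref{t-structure}.
We also leave the following two questions open; the results of Boja\'nczyk and Ohlmann~\cite{BO25} should be relevant to the first.

\begin{oproblem}
Does Theorem~\ref{t-structure} hold for linear clique-width?
\end{oproblem}

\begin{oproblem}
Does every class of unbounded clique-width that is defined by finitely many forbidden induced subgraphs have at least exponential unlabelled speed?
\end{oproblem}

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple, and logarithms are natural.
The path on~$t$ vertices is~$P_t$.
For $1\leq a\leq b\leq c$, the {\em subdivided claw}~$S_{a,b,c}$ consists of three paths on $a$, $b$ and~$c$ vertices, its {\em legs}, and a centre adjacent to one end of each leg.
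Its line graph~$T_{a,b,c}$ consists of three such legs, with one end of each forming a triangle.
Thus $S_t=S_{t,t,t}$ and $T_t=T_{t,t,t}$.
The {\em legs} of a twisted star are its copies of~$P_t$.
A vertex outside a set~$L$ {\em distinguishes}~$L$ if it is adjacent to some but not all vertices of~$L$.

Colour the vertices of a graph~$G$ with at most~$k$ colours, and let~$F$ be a symmetric $0/1$ matrix indexed by the colours.
Reverse the adjacency of every two distinct vertices whose colours $x,y$ satisfy $F(x,y)=1$.
The result is a {\em $k$-flip}~$G'$ of~$G$, and the same colouring and matrix make~$G$ a $k$-flip of~$G'$.
A flipped~$mX$ is the flip of~$mX$ whose colours are the layers, so its matrix is indexed by~$V(X)$.

\begin{lemma}\label{l-pigeon}
Let~$G'$ be a $k$-flip of~$G$.
If~$G'$ contains an induced~$mX$ with $m\geq tk^{|V(X)|}$, then~$G$ contains an induced flipped~$tX$.
If~$G'$ contains an induced flipped~$H_{k^2t}$, then~$G$ contains an induced flipped~$H_t$.
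\end{lemma}
\begin{proof}
Keep~$t$ copies of~$X$, or~$t$ pairs $(a_i,b_i)$, that are coloured identically.\qed
\end{proof}

\subsection{Clique-width}

The {\em clique-width} of a graph is the least number of labels with which it can be built from labelled vertices by taking disjoint unions, adding all edges between two different labels, and changing all occurrences of one label to another.
We only use it through the results below.

\medskip
\noindent
{\bf Fact 1.} Deleting a bounded number of vertices and applying a $k$-flip, for a fixed~$k$, does not affect whether a class has bounded clique-width~\cite{KLM09,LR04}.

\medskip
For disjoint sets $P,Q\subseteq V(G)$, let $\rk(P,Q)$ be the rank over~$\mathbb F_2$ of the adjacency matrix with rows~$P$ and columns~$Q$.
It satisfies the submodular inequality (see~\cite{OS06})
\begin{equation}\label{e-sub}
\rk(P,Q)+\rk(P',Q')\geq \rk(P\cap P',Q\cup Q')+\rk(P\cup P',Q\cap Q').
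\end{equation}
The {\em cut-rank} of $Z\subseteq V(G)$ is $\rho_G(Z)=\rk(Z,V(G)\setminus Z)$.
A $k$-flip changes every cut-rank by at most~$k$, since it adds a matrix with at most~$k$ distinct rows.
A set~$W$ is {\em well-linked} if $\rho_G(Z)\geq\min\{|W\cap Z|,|W\setminus Z|\}$ for every $Z\subseteq V(G)$.

\begin{lemma}[\cite{OS06}]\label{l-welllinked}
A class has unbounded clique-width if and only if its graphs contain arbitrarily large well-linked sets.
\end{lemma}

\begin{lemma}[\cite{LR22}, see also~\cite{LR04}]\label{l-degree}
For all $d,m,t$, the graphs of maximum degree at most~$d$ with no induced~$mS_t$ and no induced~$mT_t$ have bounded tree-width, and hence bounded clique-width.
\end{lemma}

An {\em $\ell$-subdivided clique} arises from a complete graph by subdividing each edge~$\ell$ times.
Making the neighbourhood of each original vertex into a clique then gives an {\em $\ell$-web}.

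\begin{lemma}[\cite{DEMMPT24,DMST23}]\label{l-flat}
Let~$\GG$ be a hereditary class that contains no flipped~$H_t$, for some~$t$.
Suppose that there are no $k,\ell\geq 2$ such that~$\GG$ contains a $k$-flip of every $\ell$-subdivided clique or a $k$-flip of every $\ell$-web.
Then for every~$r$ there are an integer~$k$ and a function~$\nu$ with the following property.
For all~$m$ and all $G\in\GG$, every set of~$\nu(m)$ vertices of~$G$ contains~$m$ vertices that are pairwise at distance more than~$r$ in some $k$-flip of~$G$.
\end{lemma}

In the terminology of these papers, the first hypothesis says, by Ramsey's theorem, that~$\GG$ is edge-stable.
The two hypotheses together imply that~$\GG$ is monadically stable~\cite{DEMMPT24}, and the conclusion is that such classes are flip-flat~\cite{DMST23}.

\section{The Proof of Theorem~\ref{t-structure}}\label{s-structure}

The graphs with no obstruction of order~$t$ form a class defined by finitely many forbidden induced subgraphs.
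Lemma~\ref{l-connected} shows that if such a class has unbounded clique-width, then it contains graphs of large clique-width in which no cut of small rank has two large sides.
Lemmas~\ref{l-order} and~\ref{l-legs} use this connectivity to grow a twisted star around a vertex of large degree.
Lemma~\ref{l-twins} deals with the graphs in which we cannot find enough such vertices.

The conclusion of our first lemma resembles the connectivity of excluded minors for branch-width and rank-width~\cite{GGRW03,Oum05}.
Minimal induced subgraphs need not have this property.
We obtain it by replacing one side of a cut with a smaller equivalent graph, as in protrusion replacement~\cite{BFLPST16}.

\begin{lemma}\label{l-connected}
For every~$q$ there is a function~$f$ with the following property.
Let~$\GG$ be a class defined by forbidden induced subgraphs on at most~$q$ vertices.
Let~$G$ have the fewest vertices among the graphs in~$\GG$ with a well-linked set of a given size.
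If $k\geq1$ and $\rho_G(Z)\leq k$, then~$Z$ or $V(G)\setminus Z$ has at most~$f(k)$ vertices.
\end{lemma}
\begin{proof}
Fix~$k$.
A {\em part} is a graph~$J$ with a label $\alpha(v)\in\mathbb F_2^k$ on each vertex and a set~$W_J$ of at most~$k$ vertices.
For a partition $(Z_1,Z_2)$ of~$V(J)$ into possibly empty sets, let~$P$ be the adjacency matrix with rows~$Z_1$ and columns~$Z_2$, and let~$L_i$ be the matrix whose rows are the labels of~$Z_i$.
Suppose that~$P$ has rank less than~$4k$.
Choose a subset of~$Z_1$ indexing a basis of the rows of $(P\ \ L_1)$, and a subset of~$Z_2$ indexing a basis of the rows of $(P^{\sf T}\ L_2)$.
Both subsets have fewer than~$5k$ elements.
The restrictions of $P$, $L_1$ and~$L_2$ to these subsets, together with the number $|W_J\cap Z_1|$, form a {\em record} of the partition.

The {\em type} of a part consists of~$|W_J|$, the set of all records of its partitions, and the set of its labelled induced subgraphs on at most~$q$ vertices, up to isomorphism.
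There are finitely many types.
Choose~$f(k)$ so that every type is the type of a part with at most~$f(k)$ vertices.

Let~$W$ be the well-linked set of~$G$, suppose that $\rho_G(Z)\leq k$, and put $Y=V(G)\setminus Z$.
By symmetry we may assume that $|W\cap Z|\leq k$.
There are vectors $\alpha(z),\beta(y)\in\mathbb F_2^k$ such that $z\in Z$ is adjacent to $y\in Y$ exactly when $\alpha(z)\cdot\beta(y)=1$.
Together with $W\cap Z$, the labels~$\alpha$ make~$G[Z]$ a part.
Suppose that $|Z|>f(k)$.
Replace~$G[Z]$ by a smaller part~$J$ of the same type, joined to~$Y$ by the same rule, and call the new graph~$G'$.
Every induced subgraph of~$G'$ on at most~$q$ vertices also occurs in~$G$, so $G'\in\GG$.
The set $W'=(W\cap Y)\cup W_J$ has the same size as~$W$.
We show that it is well-linked in~$G'$, which contradicts the choice of~$G$.

Let $(Z_1,Z_2)$ and $(Y_1,Y_2)$ be partitions of~$V(J)$ and~$Y$.
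Let~$M_i$ have the vectors $\beta(y)$, $y\in Y_i$, as its rows, and let~$R$ be the adjacency matrix between~$Y_1$ and~$Y_2$.
Then $\rho_{G'}(Z_1\cup Y_1)$ is the rank of
\[
\begin{pmatrix} P & \ L_1M_2^{\sf T}\\ M_1L_2^{\sf T} & R\end{pmatrix}.
\]
Suppose first that~$P$ has rank less than~$4k$.
The rows and columns that are discarded when forming a record are linear combinations of those that are kept, also in the displayed matrix.
Its rank is therefore determined by the record and by $(Y_1,Y_2)$.
Some partition of~$Z$ has the same record.
It gives a cut of~$G$ of the same rank, which splits~$W$ in the same numbers as our cut splits~$W'$.
The required inequality follows.

Now suppose that~$P$ has rank at least~$4k$.
Each off-diagonal block has rank at most~$k$, so
\[
\rho_{G'}(Z_1\cup Y_1)\geq \rk(Y_1,Y_2)+2k\geq\rho_G(Y_1)+k\geq\min\{|W\cap Y_1|,|W\setminus Y_1|\}+k.
\]
The two sides of our cut contain at most $|W\cap Y_1|+k$ and at most $|W\setminus Y_1|$ vertices of~$W'$, respectively.
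Again the required inequality follows.\qed
\end{proof}

The next lemma is an uncrossing argument in the spirit of the linking theorem for cut-rank~\cite{Oum05}.

\begin{lemma}\label{l-order}
Let~$A$ and~$B$ be disjoint sets of vertices of a graph~$G$, and suppose that $\rho_G(Z)\geq p\geq1$ whenever $A\subseteq Z\subseteq V(G)\setminus B$.
Then there is a set $U\supseteq A$ with $|U\cap B|\geq p$, and a linear order on~$U$ that begins with~$A$ and ends with $U\cap B$, such that any two vertices of $U\setminus A$ are distinguished by a vertex of $U\setminus B$ that precedes both.
\end{lemma}
\begin{proof}
A {\em cut} of a set $U\supseteq A$ is a partition $(P,Q)$ of~$U$ with $A\subseteq P$ and $P\cap B=\emptyset$.
Choose~$U$ minimal such that every cut of~$U$ has rank at least~$p$.
Call~$P$ {\em tight} if $(P,U\setminus P)$ is a cut of rank exactly~$p$.
For $v\in U\setminus A$, call~$P$ a {\em $v$-set} if it is the first side of a cut of $U\setminus\{v\}$ of rank less than~$p$.

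By minimality, every $v\in U\setminus A$ has a $v$-set~$P$.
One extra row or column raises a rank by at most one.
Hence~$P$ is tight, and so is $P\cup\{v\}$ if $v\notin B$.
Moreover, the column of~$v$ raises the rank, so it differs from all other columns.
Thus~$v$ is distinguished from each vertex of $U\setminus(P\cup\{v\})$ by a vertex of~$P$.

Let~$Z$ be tight and let~$P$ be a $v$-set.
Apply~(\ref{e-sub}) to the two corresponding cuts.
The left-hand side is less than~$2p$.
One pair on the right-hand side is a cut of~$U$, and the other is a cut of $U\setminus\{v\}$.
It follows that $Z\cup P$ is a $v$-set if $v\notin Z$, and that $Z\cap P$ is a $v$-set if $v\in Z$.

Take a maximal chain $Z_0\subset\cdots\subset Z_s$ of tight sets; it is non-empty because $U\neq A$.
Let $v\in U\setminus(A\cup B)$.
Apply the previous paragraph to the largest member of the chain that avoids~$v$, and then to the smallest that contains~$v$, whenever these exist.
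This gives a $v$-set~$P$ such that both~$P$ and $P\cup\{v\}$ fit into the chain.
By maximality they are consecutive members of it.
Hence $Z_0=A$, $Z_s=U\setminus B$, and each step of the chain adds a single vertex~$v$ to a $v$-set.
The previous paragraph also shows that~$Z_s$ is a $v$-set for every $v\in U\cap B$.

Order~$U$ by listing~$A$, then the vertices added along the chain, and then $U\cap B$.
Every $v\in U\setminus A$ has a $v$-set consisting of vertices outside~$B$ that precede~$v$, which gives the required property.
Finally, $|U\cap B|\geq p$ because~$Z_s$ is tight.\qed
\end{proof}

\begin{lemma}\label{l-legs}
For all $t,h\geq2$ there is an integer~$p$ with the following property.
Let~$c$ be a vertex of a graph~$G$ with no induced flipped~$H_h$, and let~$A$ be the set of vertices at distance more than~$t$ from~$c$.
Suppose that $\rho_G(Z)\geq p$ whenever $A\subseteq Z\subseteq V(G)\setminus N(c)$.
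Then $G\setminus A$ contains an induced twisted star of order~$t$ with centre~$c$.
\end{lemma}
\begin{proof}
Put $B=N(c)$, and let~$U$ be the ordered set given by Lemma~\ref{l-order}.

\step{Claim 1}{Let $L\subseteq U\setminus A$ with $|L|\geq2^s$.
Then there are distinct $u_1,\ldots,u_s\in L$ and distinct $z_1,\ldots,z_s\in U\setminus B$ such that each~$z_i$ precedes~$u_i$ and has a neighbour in~$L$, and, for $i<j$, the first vertex of~$U$ that distinguishes $\{u_i,u_j\}$ is~$z_i$.}
Let~$z_1$ be the first vertex of~$U$ that distinguishes~$L$.
Applying Lemma~\ref{l-order} to the first two vertices of~$L$ shows that~$z_1$ exists, lies outside~$B$ and precedes all of~$L$.
Split~$L$ into the neighbours and the non-neighbours of~$z_1$.
Take~$u_1$ from the smaller class, and repeat the argument inside the larger class.
Neither~$z_1$ nor any earlier vertex distinguishes that class, so~$z_2$ comes after~$z_1$, and so on.
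This proves the claim.

\medskip
Let $L_1=U\cap B$.
For $x=1,\ldots,t-1$, apply Claim~1 to~$L_x$, put $L_{x+1}=\{z_1,\ldots,z_s\}$, and call~$u_i$ the {\em parent} of~$z_i$.
By induction~$L_x$ lies within distance~$x$ of~$c$.
In particular it avoids~$A$, so the claim can be applied.
By choosing~$p$ large we can make~$L_t$ as large as we wish.

Following parents from each vertex of~$L_t$ gives a {\em row} $(v^i_1,\ldots,v^i_t)$ with $v^i_x\in L_x$, in which each vertex precedes the previous one.
Different rows differ in every coordinate.
Hence each vertex is in at most~$t$ rows, and we can select many pairwise disjoint rows that avoid~$c$.
By Ramsey's theorem we can keep $\max\{t,h\}$ of them such that the adjacency between~$v^i_x$ and~$v^j_y$ depends only on~$x$, on~$y$, and on whether $i<j$, $i=j$ or $i>j$.
If the cases $i<j$ and $i>j$ differed for some $x\neq y$, then the coordinates~$x$ and~$y$ would contain an induced flipped~$H_h$.
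So for $i\neq j$ the adjacency is given by a symmetric matrix $F(x,y)$.

Let $x<y$.
By Claim~1, any two rows can be named~$i$ and~$j$ so that~$v^i_{x+1}$ is the first vertex that distinguishes $\{v^i_x,v^j_x\}$.
As~$v^i_y$ precedes~$v^i_{x+1}$ when $y>x+1$, the vertex~$v^i_y$ distinguishes this pair if and only if $y=x+1$.
In other words, the adjacency of~$v^i_x$ and~$v^i_y$ differs from $F(x,y)$ exactly when $y=x+1$.
Therefore any~$t$ of the rows induce a flipped~$tP_t$.
Its first layer lies in $N(c)$ and its other layers avoid $N(c)$, so adding~$c$ gives a twisted star.\qed
\end{proof}

Call two vertices {\em $D$-different} if the symmetric difference of their neighbourhoods has size at least~$D$.
The following lemma is a version of the near-twin argument of Gajarsk\'y et al.~\cite{GHOLR20}.

\begin{lemma}\label{l-twins}
If~$G$ does not have~$g$ pairwise $D$-different vertices, then deleting at most $2Dg2^g$ vertices and applying a $g2^g$-flip yields a graph of maximum degree less than~$D$.
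\end{lemma}
\begin{proof}
Let~$C$ be a maximal set of pairwise $D$-different vertices.
For every vertex~$v$ choose $c(v)\in C$ that is not $D$-different from~$v$, and colour~$v$ with the pair $(c(v),N(v)\cap C)$.
Delete every colour class with fewer than~$2D$ vertices.
For remaining classes~$Y$ and~$Y'$, the vertex~$c(v)$ is the same for all $v\in Y$, and it is adjacent to all or none of~$Y'$.
Put $F(Y,Y')=1$ or $F(Y,Y')=0$ accordingly.
For each~$v$, fewer than~$D$ vertices have an adjacency to~$v$ other than the one predicted by the row of~$F$ for the class of~$v$.
If $F(Y,Y')\neq F(Y',Y)$, then every pair in $Y\times Y'$ is mispredicted at one of its ends.
This gives $|Y||Y'|<D(|Y|+|Y'|)$, which is impossible as $|Y|,|Y'|\geq2D$.
So~$F$ is symmetric, and it defines the required flip.\qed
\end{proof}

\medskip
\noindent
{\bf Theorem~\ref{t-structure} (restated).}
{\it For every $t\geq 2$, every graph of sufficiently large clique-width contains an obstruction of order~$t$ as an induced subgraph.}

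\begin{proof}
Let~$\GG$ be the class of graphs with no induced obstruction of order~$t$, and suppose that it has unbounded clique-width.
There are finitely many such obstructions, so Lemma~\ref{l-connected} applies to~$\GG$ and gives a function~$f$.

Let $\ell\geq2$.
A large $\ell$-subdivided clique contains an induced subdivision of~$mS_t$, and a large $\ell$-web contains the line graph of such a subdivision as an induced subgraph.
They therefore contain an induced~$mS_t$ and an induced~$mT_t$, respectively, with~$m$ as large as we wish.
By Lemma~\ref{l-pigeon}, the class~$\GG$ satisfies the hypotheses of Lemma~\ref{l-flat}.
Let~$k$ and~$\nu$ be given by that lemma for $r=2t+1$, and let~$p$ be given by Lemma~\ref{l-legs} for~$t$ and $h=k^2t$.
Put
\[
m=2^{t^2}tk^{t^2+1},\qquad g=\nu(k(m+1)),\qquad D=2f(k+p)+4.
\]

\step{Claim 1}{The graphs in~$\GG$ without~$g$ pairwise $D$-different vertices have bounded clique-width.}
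Apply Lemma~\ref{l-twins}.
The resulting graphs have maximum degree less than~$D$.
By Lemma~\ref{l-pigeon} they contain no induced~$m'S_t$ or~$m'T_t$, where~$m'$ depends only on~$t$ and~$g$.
The claim follows from Lemma~\ref{l-degree} and Fact~1.

\medskip
By Lemmas~\ref{l-welllinked} and~\ref{l-connected} and Claim~1, some $G\in\GG$ satisfies the conclusion of Lemma~\ref{l-connected} and has~$g$ pairwise $D$-different vertices.
By Lemma~\ref{l-flat}, there is a $k$-flip~$G'$ of~$G$ in which $m+1$ of these vertices have the same colour and are pairwise at distance more than $2t+1$.
Vertices of the same colour are flipped in the same way, so they are pairwise $(D-2)$-different in~$G'$.
Hence at most one of them has degree at most $f(k+p)$ in~$G'$.
Let $c_1,\ldots,c_m$ be~$m$ of them with larger degree.

\step{Claim 2}{In~$G'$, each~$c_i$ is the centre of an induced twisted star of order~$t$ that lies within distance~$t$ of~$c_i$.}
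Let~$Z$ contain no neighbour of~$c_i$ in~$G'$, but contain every vertex at distance more than~$t$ from~$c_i$ in~$G'$.
Then~$Z$ contains all neighbours of~$c_j$ for $j\neq i$.
So both~$Z$ and its complement have more than $f(k+p)$ vertices.
It follows that $\rho_G(Z)>k+p$, and hence $\rho_{G'}(Z)\geq p$.
By Lemma~\ref{l-pigeon}, the graph~$G'$ has no induced flipped~$H_h$.
The claim now follows from Lemma~\ref{l-legs}.

\medskip
These~$m$ twisted stars are pairwise disjoint, and~$G'$ has no edges between them.
There are at most~$2^{t^2}$ twisted stars of order~$t$, each on $t^2+1$ vertices.
So~$G'$ contains an induced $m''X$, where~$X$ is one of them and $m''=tk^{t^2+1}$.
By Lemma~\ref{l-pigeon}, the graph~$G$ contains an induced flipped~$tX$, a contradiction.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-speed}}\label{s-speed}

We count the $n$-vertex induced subgraphs of an obstruction of order~$n$.
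Half graphs and twisted stars yield far more graphs than there are in~$\SSS$.
The other obstructions need more care, since a flip can make different subgraphs isomorphic.
Lemma~\ref{l-frame} undoes the flip at a small cost.
Lemma~\ref{l-estimates} then lets us show that a few extra kinds of components outweigh this cost.

To treat both speeds at once, we give each graph~$G$ a {\em weight}.
It is~$1$ in the unlabelled case and $1/|\Aut(G)|$ in the labelled case.
For graphs with coloured or marked vertices, isomorphisms must preserve the colours and marks.
For a set~${\cal Y}$ of graphs, $\mu({\cal Y})$ is the total weight of its isomorphism classes.
We write~$\mu_n(\GG)$ for the total weight of the $n$-vertex graphs in~$\GG$, which is~$|\GG_n|$ in the unlabelled case and $|\GG_n|/n!$ in the labelled case.
By the orbit--stabilizer theorem, the $n$-vertex graphs of~$\GG$ with an ordered list of~$b$ marked vertices have total weight at most $n^b\mu_n(\GG)$.

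Put $s_n=\mu_n(\SSS)$ and $s_0=1$.
All implicit constants in this section are absolute, and~$n$ is assumed to be large.

\begin{lemma}\label{l-estimates}
The following statements hold.
\begin{enumerate}[(i)]
\item $s_n=e^{\Theta(n^{3/4})}$.
\item If $0\leq j\leq n/2$, then $s_{n-j}\geq s_n\,e^{-O(1+jn^{-1/4})}$.
\item If $n/2\leq n'\leq n$, then the graphs in~$\SSS$ on~$n'$ vertices in which every component has at most~$n^{1/3}$ vertices have total weight at least $s_{n'}/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let~$a_j$ be the total weight of the connected $j$-vertex graphs in~$\SSS$.
Then $a_1=1$, $a_j\geq1/2$ and $a_j=\Theta(j^2)$.
The series $\sum s_nx^n$ equals $\prod_j(1-x^j)^{-a_j}$ in the unlabelled case and $\exp(\sum_j a_jx^j)$ in the labelled case.
In both cases it has the form $\exp(\sum_j\sigma_jx^j/j)$, where $\sigma_j=\sum_{d\mid j}da_d$ or $\sigma_j=ja_j$, respectively.
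Differentiating gives
\begin{equation}\label{e-rec}
ns_n=\sum_{j=1}^n\sigma_js_{n-j}.
\end{equation}
We have $c_1j^3\leq\sigma_j\leq c_2j^3$ for positive constants $c_1,c_2$.
Also $\sigma_j\geq1$, so $(1-x)\sum s_nx^n=\exp(\sum_j(\sigma_j-1)x^j/j)$ has non-negative coefficients.
Thus~$s_n$ is non-decreasing.

Let $J=\lfloor\varepsilon n^{1/4}\rfloor$ for a small constant~$\varepsilon$, and let $n/2\leq n'\leq n$.
For $j\geq2J$ we have $\sigma_j\leq C\sigma_{j-J}$, where $C=8c_2/c_1$.
Splitting the sum in~(\ref{e-rec}) at $j=2J$ gives
\[
n's_{n'}\leq c_2(2J)^4s_{n'}+C(n'-J)s_{n'-J}\leq \tfrac12 n's_{n'}+Cn's_{n'-J}.
\]
So $s_{n'}\leq2Cs_{n'-J}$, and iterating this proves~(ii).
Using~(ii) repeatedly to halve~$n$ gives the upper bound in~(i).

Now let $K=\lceil C'n^{1/4}\rceil$ for a large constant~$C'$, and let $K\leq n'\leq n$.
The first~$K$ terms of~(\ref{e-rec}) give $n's_{n'}\geq c_1K^4s_{n'-K}/4\geq2ns_{n'-K}$.
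Therefore $s_{n'-j}\leq2^{-\lfloor j/K\rfloor}s_{n'}$ for $0\leq j\leq n'$.
Taking $j=n'=n$ gives the lower bound in~(i).
The graphs in~$\SSS$ on~$n'$ vertices that have a $j$-vertex component have total weight at most $a_js_{n'-j}$.
The sum of this over $j>n^{1/3}$ is at most $O(n^3)2^{-\Omega(n^{1/12})}s_{n'}$, which proves~(iii).\qed
\end{proof}

Flips can be undone by comparing vertices with reference vertices, an idea that is also used in~\cite{DEMMPT24,Ma25}.
Part~(ii) of the next lemma shows that a bounded number of marks can be enough.

\begin{lemma}\label{l-frame}
Let~$\GG$ be a hereditary class that contains a flipped~$nX$ with matrix~$F$.
Let~$X_0$ be an induced subgraph of~$X$, and colour each $x\in V(X_0)$ with the vector $(F(x,y))_{y\in V(X_0)}$.
Let~${\cal Y}$ be a set of coloured graphs on $n-R$ vertices, each of whose components is a coloured induced subgraph of~$X_0$.
\begin{enumerate}[(i)]
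\item If $R=|V(X_0)|$, then $\mu_n(\GG)\geq n^{-R}\mu({\cal Y})$.
\item If~$X_0$ has~$b$ induced paths that cover its vertices and whose numbers of vertices sum to~$R/3$, then $\mu_n(\GG)\geq n^{-3b}\mu({\cal Y})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose a set of~$R$ vertices of the flipped~$nX$, called the {\em frame}.
In~(i) it is one copy of~$X_0$, with all vertices marked.
In~(ii) it consists of three copies of each of the~$b$ paths, taken in~$3b$ different copies of~$X$, with the first vertex of each marked.
For $Y\in{\cal Y}$, place each component of~$Y$ in its own unused copy of~$X$.
These vertices and the frame induce a marked $n$-vertex graph $G_Y\in\GG$.

Let $\varphi:G_Y\to G_{Y'}$ be an isomorphism that preserves the marks.
We claim that it fixes every vertex of the frame.
This is clear in~(i).
In~(ii), suppose that~$\varphi$ fixes the three copies of one of the paths up to and including the copies $x^1,x^2,x^3$ of a vertex~$x$.
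Consider any other vertex of~$G_Y$.
Its adjacency to~$x^i$ differs from its adjacency to both other copies exactly when it is a neighbour of~$x^i$ on the copy of the path through~$x^i$.
The predecessor of~$x^i$, if there is one, is fixed, so its successor is fixed too.
The claim follows by induction.

The frame contains a copy of each vertex of~$X_0$.
So the colour of a vertex of~$Y$ is determined by its neighbours in the frame, and~$\varphi$ preserves colours.
As~$F$ is symmetric, the colours of $x,x'\in V(X_0)$ determine $F(x,x')$.
Hence~$\varphi$ restricts to an isomorphism from~$Y$ to~$Y'$.
Consequently, non-isomorphic members of~${\cal Y}$ give non-isomorphic marked graphs, and the weight of~$G_Y$ is at least that of~$Y$.
There are~$R$ marks in~(i) and~$3b$ marks in~(ii), so the lemma follows.\qed
\end{proof}

\medskip
\noindent
{\bf Theorem~\ref{t-speed} (restated).}
{\it There is a constant~$n_0$ such that, for every hereditary class~$\GG$ of unbounded clique-width and every $n\geq n_0$, the class~$\GG$ contains all $n$-vertex graphs in~$\SSS$, or contains all their complements, or satisfies $|\GG_n|\geq e^{n^{1/6}}|\SSS_n|$ for both the labelled and the unlabelled speed.}

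\begin{proof}
By Theorem~\ref{t-structure}, the class~$\GG$ contains an obstruction of order~$n$.
If this is~$nS_n$ or its complement, then one of the first two outcomes holds.
In every other case we show that $\mu_n(\GG)\geq e^{n^{1/6}}s_n$.
We repeatedly use the bound $\binom{K}{p}\geq(K/p)^p$.

\step{Case 1}{The obstruction is a flipped~$H_n$.}
Put $p=\lfloor n/10\rfloor$.
Consider the words of length $n-2$ over $\{a,b\}$ that start with~$a$ and whose maximal runs have length~$1$ or~$2$, with exactly~$p$ runs of length~$2$.
Such a word has $n-2-p\geq4p$ runs, so there are at least~$4^p$ of them.
Number the positions $2,\ldots,n-1$, and select~$a_i$ or~$b_i$ according to the letter in position~$i$.
Add~$b_1$ and~$b_n$ as marked vertices.

In the resulting induced subgraph, the vertices of the form~$a_i$ are precisely those that distinguish $\{b_1,b_n\}$.
So the marked graph determines its two sides, and then the nested neighbourhoods between the sides determine the word.
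An automorphism can only permute vertices within runs, so the weight is at least~$2^{-p}$.
Hence $\mu_n(\GG)\geq2^p/n^2$, which suffices by Lemma~\ref{l-estimates}(i).

\step{Case 2}{The obstruction is a flipped~$nX$, where~$X$ is a twisted star.}
Put $\tau=\lfloor n^{1/10}\rfloor$.
Let~$X_0$ consist of the centre of~$X$ and the first~$\tau$ vertices of~$16$ of its legs, and put $R=16\tau+1$.
For each $14$-element set $I\subseteq\{1,\ldots,\tau-1\}$, let~$Y_I$ be obtained from~$X_0$ by keeping two legs whole and shortening the other legs to the lengths in~$I$.

Every layer of~$Y_I$ has at least two vertices.
The first layer is the neighbourhood of the centre.
Among the vertices in layers after layer~$x$, those in layer $x+1$ are precisely the ones that distinguish layer~$x$.
It follows that~$Y_I$ is connected, and that any isomorphism $Y_I\to Y_{I'}$ that preserves the centre also preserves the layers.
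Such a map is an isomorphism of the underlying subdivided stars.
Thus $I=I'$, and there are at most two such maps.

Consequently, $Y_I$ has at most~$2R$ automorphisms, and any graph is isomorphic to at most~$R$ of the graphs~$Y_I$.
We can therefore choose
\[
K\geq\binom{\tau-1}{14}\Big/R^2=\Omega(n^{6/5})
\]
of them that are pairwise non-isomorphic and have the same number $R'\leq R$ of vertices.
Note that $K\geq4Rn$.
Put $p=\lfloor(n-R)/R'\rfloor=\Omega(n^{9/10})$.
Let~${\cal Y}$ consist of all disjoint unions of~$p$ distinct chosen graphs, each padded to $n-R$ vertices with fewer than~$R$ isolated vertices.
Then $\mu({\cal Y})\geq\binom{K}{p}(2R)^{-p}n^{-R}\geq2^pn^{-R}$.
By Lemma~\ref{l-frame}(i), we get $\mu_n(\GG)\geq2^pn^{-2R}=e^{\Omega(n^{9/10})}$, which again suffices.

\step{Case 3}{The obstruction is a flipped~$nT_n$, or a flipped~$nS_n$ whose matrix is not constant.}
Put $\tau=\lfloor n^{1/3}\rfloor$.
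We will choose an induced subgraph~$X_0$ of~$T_n$ or~$S_n$ that is covered by at most six induced paths, each on at most $\tau+1$ vertices.
Colouring it as in Lemma~\ref{l-frame}, we will find the following connected coloured induced subgraphs of~$X_0$, no two of which are isomorphic:
\begin{itemize}
\item for each connected $Y\in\SSS$ on at most~$\tau$ vertices, a graph~$\psi(Y)$ with the same number of vertices as~$Y$ and no more automorphisms than~$Y$;
\item for each~$\ell$ in a set~$\Lambda$, a graph~$E_\ell$ on~$\ell$ vertices with at most two automorphisms, where~$\Lambda$ contains at least one of any two consecutive integers between~$4$ and~$\tau$.
\end{itemize}

For a flipped~$nT_n$, let $X_0=T_\tau$, which is covered by its three legs.
Let~$\psi$ map each path to a path inside a leg, and map~$S_{a,b,c}$ to a copy of $T_{a,b,c+1}$.
Let~$\Lambda$ consist of the odd numbers $\ell=2b+1$ with $5\leq\ell\leq\tau$, and let~$E_\ell$ be a copy of~$T_{1,b,b}$.
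The two longest legs of~$E_\ell$ are equal, so it is not of the form~$\psi(Y)$.

For a flipped~$nS_n$, the matrix~$F$ is symmetric and not constant, so its rows are not all equal.
As~$S_n$ is connected, there are adjacent vertices $q_0,q_1$ and a vertex~$z$ with $F(q_0,z)\neq F(q_1,z)$.
Name them so that~$q_1$ is closer to the centre, and extend them to a path $Q=q_0q_1\ldots q_\tau$.
Let~$X_0$ be induced by~$Q$, by~$z$, and by the vertices within distance~$\tau$ of the centre.
Then~$q_0$ and~$q_1$ have different colours.
Let~$\psi$ map each subdivided claw to a copy of itself in~$X_0$, and put
\[
\psi(P_\ell)=q_0\ldots q_{\ell-1},\qquad E_\ell=q_1\ldots q_\ell.
\]
Let~$\Lambda$ be the set of $\ell\leq\tau$ for which these two coloured paths are not isomorphic.
If $\ell\notin\Lambda$, then the isomorphism must reverse the direction, so the colours of $q_0,\ldots,q_\ell$ form a palindrome.
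If this happened for both~$\ell$ and $\ell+1$, then~$q_\ell$ would have the colour of both~$q_0$ and~$q_1$.
So~$\Lambda$ has the required property.

We now count.
Let $R=O(n^{1/3})$ be as in Lemma~\ref{l-frame}(ii), and put $L=\lfloor n^{1/5}\rfloor$ and $p=\lfloor L/10\rfloor$.
The set $\Lambda\cap\{1,\ldots,L\}$ has at least~$4p$ elements.
Choose a $p$-element subset~$I$ of it, in one of at least~$4^p$ ways.
Then choose a graph $G_0\in\SSS$ on $n-R-\sum_{\ell\in I}\ell=n-O(n^{2/5})$ vertices in which every component has at most~$\tau$ vertices.
By Lemma~\ref{l-estimates}(ii) and~(iii), the choices for~$G_0$ have total weight at least $s_ne^{-O(n^{3/20})}$.

Apply~$\psi$ to each component of~$G_0$, and add one copy of~$E_\ell$ for each $\ell\in I$.
The resulting coloured graph has $n-R$ vertices and determines both~$I$ and~$G_0$.
Its weight is at least~$2^{-p}$ times that of~$G_0$.
Lemma~\ref{l-frame}(ii) gives
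\[
\mu_n(\GG)\geq n^{-18}\,2^p\,e^{-O(n^{3/20})}s_n\geq e^{n^{1/6}}s_n,
\]
because $p=\Omega(n^{1/5})$.
This was the last case.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-sharp}}\label{s-sharp}

For a graph~$G$ of maximum degree at most~$3$, let~$G^{(\ell)}$ be obtained by subdividing each edge~$\ell$ times.
We use two observations.
First, a hereditary class of maximum degree~$3$ that contains a subdivision of every such graph~$G$ contains~$\SSS$ and has unbounded tree-width.
It therefore has unbounded clique-width~\cite{GW00}.
Second, an induced subgraph of~$G^{(\ell)}$ that is not in~$\SSS$ has a cycle, or a component with two vertices of degree~$3$.
It then contains a whole subdivided edge, so it has more than~$\ell$ vertices.

\medskip
\noindent
{\bf Theorem~\ref{t-sharp} (restated).}
{\it (i) For every $n\geq 5$ there is a hereditary class~$\GG$ of unbounded clique-width with $|\GG_n|=|\SSS_n|$, and one that is closed under complementation with $|\GG_n|=2|\SSS_n|$.
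(ii) There is a hereditary class~$\GG$ of unbounded clique-width with $|\GG_n|=(1+o(1))|\SSS_n|$ on which {\sc Independent Set} is \NP-complete.}

\begin{proof}
For~(i), take all induced subgraphs of the graphs~$G^{(n)}$.
By the observations above, this class has unbounded clique-width, and its $n$-vertex graphs are exactly those of~$\SSS$.
Adding all complements gives the second class.

For~(ii), let~$\GG$ consist of all induced subgraphs of the graphs $G^{(2m^2)}$, where $m=|V(G)|$.
Again~$\GG$ contains~$\SSS$ and has unbounded clique-width.
{\sc Independent Set} is \NP-complete for graphs of maximum degree~$3$~\cite{GJS76}, and subdividing an edge twice raises the independence number by exactly one~\cite{Po74}.
So the problem is \NP-complete on~$\GG$.

An $n$-vertex graph in $\GG\setminus\SSS$ comes from a graph~$G$ with $m\leq\sqrt n$.
Up to isomorphism it is determined by the following data:
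\begin{itemize}
\item the graph~$G$ and the set of its vertices that are kept;
\item for each of the at most~$3m$ ends of edges of~$G$, the number of consecutive subdividing vertices kept at that end;
\item the remaining components, which are paths with at most~$n$ vertices in total.
\end{itemize}
There are $n^{O(\sqrt n)}$ choices for the first two items and $e^{O(\sqrt n)}$ choices for the third.
Every weight is at most~$1$, so $s_n\leq\mu_n(\GG)\leq s_n+n^{O(\sqrt n)}$.
By Lemma~\ref{l-estimates}(i), the right-hand side is $(1+o(1))s_n$.\qed
\end{proof}

\end{document}
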